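# Two-Variable Term-Modal Logics for Epistemic Reasoning and Planning with Unboundedly Many Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Propositional epistemic logics are decidable, but they fix the set of agents in advance. Term-modal logics quantify over agents, as in $\forall x\exists y(x\neq y\wedge K_xK_y\,\mathsf{fire})$, but they are undecidable. Their two-variable fragment is known to be decidable without equality. With equality it loses the finite model property, and its decision problem has been open.

This paper shows that the two-variable fragment with equality is decidable, and that its satisfiability problem is 4-NExpTime-complete. This holds over constant-domain K, KD45 and S5 models, also with counting quantifiers and a restricted use of non-rigid constants. Hardness needs only modal depth three. Without equality the problem is NExpTime-complete. With equality and over finite domains it is undecidable.

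For planning, it follows that one can decide whether a plan works in all states that fit a two-variable description, with no bound on the number of agents. If the conditions in the actions are non-modal, one can also decide whether such a plan exists.

## 1 Introduction

Most epistemic logics fix their agents in advance. The language has one operator $K_i$ for each member of a finite list, so a claim about a protocol with $n$ participants is a different formula for each $n$. *Term-modal logic* [7] removes this limitation by letting first-order terms index the operators. The single sentence $\forall x\exists y(x\neq y\wedge K_xK_y\,\mathsf{fire})$ says that everybody can point to somebody else who knows about the fire, however many agents there are.

Occhipinti Liberman, Achen and Rendsvig [17] built a dynamic epistemic logic and a planning formalism on this language, with equality, non-rigid constants and constant domains. They sought systems that are both expressive and decidable. Their decision procedures, however, need a given finite number of agents, and so do the planning results of [18]. Without such a bound the full logic contains first-order logic.

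The natural candidate for a decidable core is the two-variable fragment. In ordinary first-order modal logic even that fragment is undecidable [13]. Padmanabha and Ramanujam [19] discovered that in term-modal logic it is decidable, provided that equality and constants are left out. They later showed that equality destroys the finite model property, on which their method depends [20]. Decidability with equality was left open. Yet equality is needed to speak of *another* agent, of a *unique* leader, or of *knowing who* somebody is.

Our first main contribution settles this problem. **Two-variable term-modal logic with equality is decidable, and its satisfiability problem is 4-NExpTime-complete** (Theorem 2). We also show that the fragment without equality is NExpTime-complete, so equality costs exactly three exponentials. With equality, an agent's knowledge can express arithmetic relations between the sizes of sets. This makes satisfiability over finite domains undecidable. Over arbitrary domains the logic escapes undecidability because sufficiently large finite sets can be replaced by infinite ones. We prove that the threshold for this is fourfold exponential.

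Our second main contribution carries decidability over to actions. We consider planning tasks whose initial state is described by a sentence, which may leave the number of agents open. Plan verification is decidable for all such tasks. Plan existence is decidable when the actions are non-modal.

Section 2 gives a running example. Sections 3, 4 and 5 present the language, states and actions. Section 6 states the planning results and Section 7 the logical results behind them. Section 8 discusses related work, and Section 9 lists open questions. The proofs are in Appendix A.

## 2 A Running Example

An unknown number of guards patrol a building in which a fire has started. Each guard carries a radio. All radios are on, except possibly that of the chief $\mathsf c$, whose identity need not be known. Each guard knows of some colleague that she either has her radio on or is the chief:
$$\varphi_0:=\mathsf{fire}\wedge\forall x(\mathsf{On}(x)\vee x=\mathsf c)\wedge\forall x\exists y\big(x\neq y\wedge K_x(\mathsf{On}(y)\vee y=\mathsf c)\big).$$
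Two actions are available:

- *Switch* publicly turns on the chief's radio.
- *Alert* reports the fire to exactly those guards whose radios are on.

The goal is $\varphi_G:=\forall x\exists y(x\neq y\wedge K_xK_y\,\mathsf{fire})$. The plan *Switch, Alert* achieves it from every state satisfying $\varphi_0$. There are infinitely many such states, so this cannot be checked by updating them one at a time.

## 3 Language

**Definition 1.** A *signature* consists of constants and of relation symbols of arbitrary arities, including $=$. A *term* is a constant or one of the variables $x,y$. The language $\mathcal L^2$ is given by
$$\varphi::=r(t_1,\dots,t_j)\mid\neg\varphi\mid\varphi\wedge\varphi\mid K_t\varphi\mid\exists^{\geq\ell}\xi\,\varphi,$$
where $\xi\in\{x,y\}$ and $\ell\geq1$ is written in binary. Two restrictions apply:

1. An atom contains at most two distinct terms.
2. In $K_t\varphi$ with $t$ a constant, $\varphi$ has at most one free variable.

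A variable in the index of $K_t$ counts as a free occurrence. We use the usual abbreviations, with $\exists$ for $\exists^{\geq1}$. The fragment with no constants and only ordinary quantifiers is $\mathsf{TML}^2_=$. Its equality-free part is $\mathsf{TML}^2$.

Both restrictions say that a constant takes up the place of a variable, and both are vacuous in $\mathsf{TML}^2_=$. Some restriction is necessary, since free use of a single constant gives undecidability [20]. The language includes Hintikka's formula $\exists y\,K_x(y=\mathsf c)$ for "$x$ knows who $\mathsf c$ is".

## 4 State Representation

**Definition 2.** A *model* is a tuple $M=(D,W,R,I)$. Here $D$ is a non-empty domain of agents, $W$ is a non-empty set of worlds, and $R_a\subseteq W\times W$ for each $a\in D$. The map $I$ gives each world a first-order structure on $D$, with $=$ interpreted as identity. A *state* is a pair $(M,w)$ with $w\in W$.

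We write $M,w\models\varphi[a,b]$ if $\varphi$ holds at $w$ when $x$ denotes $a$ and $y$ denotes $b$. The first-order clauses are standard. The formula $K_t\varphi$ holds at $w$ if $\varphi$ holds, with the same values of the variables, at all $R_{a'}$-successors of $w$, where $a'$ is the value of $t$ at $w$.

The class of all models is $\mathbf K$. In $\mathbf{KD45}$ every $R_a$ is serial, transitive and Euclidean. In $\mathbf{S5}$ every $R_a$ is an equivalence relation. Throughout, $\mathbf X$ is any of these three classes.

**Notation.** For a sentence $\theta$, put $\Box\theta:=\forall xK_x\theta$ and $\Box^{\leq d}\theta:=\bigwedge_{0\le i\leq d}\Box^i\theta$. Let $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$. The class 4-NExpTime is nondeterministic time $\exp_4(n^{O(1)})$.

**Remark 1.** The models of [17] separate agents from objects. To recover this, relativize quantifiers to a unary predicate or to its complement, and use $\Box^{\leq d}$ to make that predicate rigid up to the modal depth $d$. The increasing domains of [19] are recovered, as in that paper, by relativizing to an existence predicate $\mathsf E$ and adding $\exists x\,\mathsf E(x)\wedge\Box^{\leq d}\forall x\forall y(\mathsf E(y)\to K_x\mathsf E(y))$. Our upper bounds therefore apply to both settings. Our lower bounds for the logic with equality use constant domains.

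## 5 Action Representation

We use the first-order version [17] of action models [3].

**Definition 3.** An *action model* $A=(E,Q,\mathsf{pre},\mathsf{post})$ has a finite set $E$ of events. For $e,e'\in E$:

1. The *edge-condition* $Q(e,e')\in\mathcal L^2$ has at most $x$ free.
2. The *precondition* $\mathsf{pre}(e)$ is an $\mathcal L^2$-sentence.
3. The *postcondition* $\mathsf{post}(e)$ is a finite partial map from ground atoms other than equalities to $\mathcal L^2$-sentences.

An *action* is a pair $(A,e)$ with $e\in E$. It is *non-modal* if no condition of $A$ contains a modality.

**Definition 4.** The *product update* $M\otimes A$ has domain $D$. Its worlds are the pairs $(w,e)$ with $M,w\models\mathsf{pre}(e)$. Agent $a$ relates $(w,e)$ to $(w',e')$ iff $wR_aw'$ and $Q(e,e')$ holds of $a$ at $w$. Constants keep their values from $w$.

The extension of $r$ at $(w,e)$ comes from its extension at $w$ in two steps. First add the value of each tuple $\vec{\mathsf c}$ for which $\mathsf{post}(e)(r(\vec{\mathsf c}))$ is defined and true at $w$. Then remove the value of each tuple for which it is defined and false.

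The action $(A,e)$ is *applicable* to $(M,w)$ if $M,w\models\mathsf{pre}(e)$, and it then yields $(M\otimes A,(w,e))$. The language $\mathcal L^2_{AM}$ adds the constructor $[A,e]\varphi$ to Definition 1. This formula says that $\varphi$ holds after the action if the action is applicable.

**Example 1.** *Switch* has one event, with trivial precondition and edge-condition, and with postcondition $\mathsf{On}(\mathsf c)\mapsto\top$. *Alert* has an actual event with precondition $\mathsf{fire}$ and a second event with precondition $\top$. The edges between them carry $\neg\mathsf{On}(x)$, and the loops carry $\top$.

## 6 Problems, Plans and Solutions

**Definition 5.** An *open planning task* is a triple $(\varphi_0,\mathcal A,\varphi_G)$, where $\varphi_0$ and $\varphi_G$ are $\mathcal L^2$-sentences and $\mathcal A$ is a finite set of actions. A sequence $\pi\in\mathcal A^*$ is a *solution over* $\mathbf X$ if, from every state in $\mathbf X$ that satisfies $\varphi_0$, the actions of $\pi$ are applicable in turn and lead to a state satisfying $\varphi_G$.

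For instance, $\mathcal A$ may consist of the ground instances of finitely many action schemas over finitely many constants. The class $\mathbf X$ constrains the initial state only.

**Theorem 1.** *Consider open planning tasks over $\mathbf X$.*

1. *It is decidable whether a given sequence of actions is a solution.*
2. *For tasks with non-modal actions, it is decidable whether a solution exists. The solutions form a regular language, for which an automaton can be computed.*

The hypothesis of item 2 cannot be dropped, since modal preconditions make plan existence undecidable already in the propositional case [5, 1].

## 7 Metatheory

### 7.1 Decidability and Complexity

**Theorem 2 (Main Theorem).** *Satisfiability of $\mathcal L^2$-sentences over $\mathbf X$ is decidable and 4-NExpTime-complete. It is 4-NExpTime-hard already for $\mathsf{TML}^2_=$-sentences of modal depth three.*

For the upper bound, colour each pair of agents by the subformulas it satisfies. The knowledge of an agent $a$ constrains only how many pairs $(a,b)$ have each colour. The permitted vectors of numbers can be described by arbitrary Diophantine equations, so we make no attempt to solve these constraints. We show instead that large entries can be raised to infinity, and that this property survives each layer of modalities.

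There are exponentially many colours and doubly exponentially many sets of colours. Each set may raise the threshold for "large" to a power, which gives four exponentials in all. The lower bound realizes this count. It gives agents doubly exponentially many names and performs one squaring per name.

**Theorem 3.** *Satisfiability of $\mathsf{TML}^2$-sentences over $\mathbf X$ is NExpTime-complete.*

### 7.2 Finite Domains

**Theorem 4.** *It is undecidable whether a $\mathsf{TML}^2_=$-sentence of modal depth two has a model in $\mathbf X$ with a finite domain. The sentences valid on all such models are not recursively enumerable.*

So both parts of Theorem 1 fail if only finite domains count. Indeed, with no actions and goal $\bot$, the empty plan would be a solution exactly when $\varphi_0$ has no model with a finite domain.

### 7.3 Dynamic Term-Modal Logic

**Corollary 1.** *Satisfiability of $\mathcal L^2_{AM}$-sentences over $\mathbf X$ is decidable.*

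## 8 Related Work

### 8.1 Epistemic Planning

Bolander and Andersen [5] proved plan existence undecidable for propositional dynamic epistemic logic. Achilleos [1] recently did so for preconditions of modal depth one and no postconditions. Yu, Wen and Liu [23] proved decidability for non-modal actions, and our finiteness argument for Theorem 1 adapts theirs.

The first-order case was treated in [18] for a given finite domain. Neyrand and Pinchinat [16] allow a given automatic domain, with finitely many agents and quantifier-free postconditions. All of these start from one state. Theorem 1 concerns all states that satisfy a sentence.

### 8.2 Two-Variable Logic

Two-variable first-order logic is NExpTime-complete [8, 9], also with counting [10, 21]. Several of our tools descend from that work. Profiles are a form of star types [21]. The core and fringe of a blueprint resemble the kings and court of [9]. Finite descriptions of infinite models go back to [10], as does the use of binary trees to force doubly exponential size.

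Unrestricted cardinality comparison makes two-variable logic undecidable [11]. Our proof of Theorem 4 multiplies by counting edges, as Bednarczyk et al. [4] do for percentage quantifiers. The counting identity in Lemma 8 is the one behind Landau's inequalities for tournaments [14].

### 8.3 Term-Modal and First-Order Modal Logic

The closest work is that of Padmanabha and Ramanujam [19, 20], who also survey other decidable fragments. The bounds in [19] place $\mathsf{TML}^2$ between NExpTime and 2-ExpSpace. Theorem 3 closes this gap, and its proof uses their idea of duplicating agents.

In the *monodic* fragments of first-order modal logic [22], modal subformulas have at most one free variable. Building on Hampson [12], Artale et al. [2] show that the monodic two-variable fragment with counting and non-rigid constants has NExpTime-complete satisfiability over $\mathbf K_n$ and $\mathbf{S5}_n$. Our transfers in Section A.2 follow their idea of linking multisets of types across worlds. In their setting the modalities form a fixed finite set, and a modal formula acts as a unary predicate. Here $K_x\varphi(x,y)$ acts as a binary predicate, so each agent imposes its own numerical constraints.

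## 9 Final Remarks

Some questions remain open.

1. *Complexity of the dynamic problems.* We have not determined the exact complexity in Theorem 1 and Corollary 1.
2. *Increasing domains.* Remark 1 gives decidability with equality, but the lower bound does not carry over.
3. *Other frames.* Our reduction for $\mathbf{KD45}$ and $\mathbf{S5}$ uses negative introspection and does not cover $\mathbf{S4}$.

The main contributions are the decidability and exact complexity of two-variable term-modal logic with equality, and the resulting procedures for verifying and finding epistemic plans with no bound on the number of agents.

## A Proof Appendix

Models can be viewed as two-sorted first-order structures. By the Löwenheim–Skolem theorem we may therefore take all domains to be countable. Cardinalities then lie in $\mathbb N_\infty=\mathbb N\cup\{\infty\}$.

### A.1 Constants and Frame Conditions

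**Lemma 1.** *From an $\mathcal L^2$-sentence $\varphi$ one can compute in polynomial time a constant-free sentence that is satisfiable over $\mathbf K$ iff $\varphi$ is satisfiable over $\mathbf X$. The translation maps $\mathsf{TML}^2$ into itself.*

*Proof.* Let $d$ be the modal depth of $\varphi$. For each constant $\mathsf c$, take a fresh unary symbol $\mathsf C$ and add the conjunct $\Box^{\leq d}\exists^{=1}x\,\mathsf C(x)$. Repeatedly replace an atom $\alpha$ containing $\mathsf c$ by $\exists\xi(\mathsf C(\xi)\wedge\alpha[\xi/\mathsf c])$, with $\xi$ not in $\alpha$. Replace $K_{\mathsf c}\psi$ by $\exists\xi(\mathsf C(\xi)\wedge K_\xi\psi)$, with $\xi$ not free in $\psi$. Definition 1 ensures that $\xi$ exists. This preserves satisfiability on every frame and settles the case $\mathbf X=\mathbf K$.

Now let $\varphi$ be constant-free and $\mathbf X\in\{\mathbf{KD45},\mathbf{S5}\}$. For each subformula $\kappa=K_\xi\psi$, let $\kappa^\flat$ be a fresh relation symbol applied to the free variables of $\kappa$. For any subformula $\chi$, obtain $\chi^\flat$ by replacing its maximal modal subformulas $\kappa$ with $\kappa^\flat$. Let $\theta$ be the conjunction of $\forall x\neg K_x\bot$ and the universal closures of all formulas
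$$\kappa^\flat\to K_\xi(\kappa^\flat\wedge\psi^\flat),\qquad\neg\kappa^\flat\to(K_\xi\neg\kappa^\flat\wedge\neg K_\xi\psi^\flat).$$
For $\mathbf{S5}$ include also $\kappa^\flat\to\psi^\flat$. The translation is $\varphi^\flat\wedge\Box^{\leq d}\theta$. A model of $\varphi$ in $\mathbf X$ satisfies it when each $\kappa^\flat$ is interpreted as $\kappa$.

Conversely, suppose that the translation holds at $(M,w_0)$. Take as new worlds the paths $p=w_0a_1w_1\cdots a_iw_i$ of length $|p|=i\leq d$ with $w_{j-1}R_{a_j}w_j$ and $a_j\neq a_{j+1}$. Each path carries the structure of its last world.

Let $p^a$ be $p$ without its last step if that step is labelled $a$, and $p$ otherwise. Let $C_a(p)$ be the set of one-step $a$-extensions of $p^a$. For $\mathbf{S5}$, the $a$-successors of $p$ are $\{p^a\}\cup C_a(p)$. For $\mathbf{KD45}$ they are $C_a(p)$, unless this set is empty. That happens only if $p^a=p$ has length $d$, and then $p$ is its own only $a$-successor. The new model lies in $\mathbf X$.

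We claim that a subformula $\chi$ of modal depth at most $d-|p|$ holds at $p$ iff $\chi^\flat$ does. The only nontrivial inductive case is $\kappa=K_\xi\psi$, with $\xi$ denoting $a$. By $\theta$, the atom $\kappa^\flat$ has the same value at $p$ and at $p^a$. If it is true, then $\psi^\flat$ holds at all $a$-successors of $p$. If it is false, then $\psi^\flat$ fails somewhere in $C_a(p)$. All these paths have length at most $|p|+1$, so the induction hypothesis applies. Hence $\varphi$ holds at $w_0$. ∎

### A.2 Profiles

Fix a constant-free sentence $\varphi$ of length $n$ and modal depth $d$. Let $\bar\chi$ be $\chi$ with $x$ and $y$ interchanged everywhere. Let $\Phi$ consist of $x=y$, the subformulas of $\varphi$, and the barred versions of all these. Let $\Phi_h$ contain the members of modal depth at most $h$.

A *colour of level $h$* is a subset $\tau\subseteq\Phi_h$. Its *converse* is $\bar\tau=\{\bar\chi:\chi\in\tau\}$. It is a *loop* if it contains $x=y$ or $y=x$. Each level has at most $k:=2^{|\Phi|}=2^{O(n)}$ colours. A *vector* of level $h$ maps the colours of that level to $\mathbb N_\infty$. Its *support* is the set of colours with a nonzero entry.

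**Definition 6.** A *colouring* of a set $D$ is a map $c$ from $D\times D$ to the colours of one level, such that $c(b,a)=\overline{c(a,b)}$, and $c(a,b)$ is a loop iff $a=b$. We call $b$ a *$\tau$-partner* of $a$ if $c(a,b)=\tau$. The *profile* of $a$ is the vector $v_a$ that counts its $\tau$-partners for each $\tau$.

For a set $S$ of vectors, $\operatorname{Real}(S)$ is the set of profiles that occur in colourings all of whose profiles lie in $S$.

**Definition 7.** A vector $v$ of level $h$ is *coherent* if the following hold for all $\tau$ in its support and all formulas of $\Phi_h$ of the forms shown.

1. $\neg\chi\in\tau$ iff $\chi\notin\tau$, and $\chi\wedge\chi'\in\tau$ iff $\chi,\chi'\in\tau$.
2. $\exists^{\geq\ell}y\,\chi\in\tau$ iff $\sum_{\sigma\ni\chi}v(\sigma)\geq\ell$.
3. $\tau$ agrees with every colour in the support on the atoms not containing $y$.
4. If $\tau$ is a loop, it contains all or none of the atoms of $\Phi$ with a given relation symbol.

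**Definition 8.** A *demand* of a level-$h$ vector $v$ is a pair $(\tau,K_x\chi)$ with $v(\tau)>0$ and $K_x\chi\in\Phi_h\setminus\tau$.

A *transfer* from $v$ to a level-$(h-1)$ vector $v'$ is a matrix $T$ over $\mathbb N_\infty$ with row sums $v$ and column sums $v'$, such that whenever $T(\tau,\sigma)>0$:

- $\tau$ is a loop iff $\sigma$ is a loop;
- $K_x\psi\in\tau$ implies $\psi\in\sigma$.

The transfer *meets* the demand $(\tau,K_x\chi)$ if $T(\tau,\sigma)>0$ for some $\sigma$ with $\chi\notin\sigma$. Let $\operatorname{Step}(S)$ be the set of coherent vectors each of whose demands is met by some transfer to some vector in $S$.

Let $S_0$ be the set of coherent vectors of level $0$, which have no demands. Put $S_h=\operatorname{Step}(\operatorname{Real}(S_{h-1}))$.

**Lemma 2.** *The sentence $\varphi$ is satisfiable over $\mathbf K$ iff the support of some $v\in\operatorname{Real}(S_d)$ has a colour containing $\varphi$.*

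*Proof.* A state $(M,w)$ determines colourings
$$c_{w,h}(a,b)=\{\chi\in\Phi_h:M,w\models\chi[a,b]\}.$$
It suffices to show, by induction on $h$, that these are exactly the colourings with all profiles in $S_h$.

The profiles of $c_{w,h}$ are clearly coherent. Let $(\tau,K_x\chi)$ be a demand of the profile of $a$. Choose a $\tau$-partner $b$ of $a$ and an $R_a$-successor $w'$ of $w$ that falsifies $\chi[a,b]$. Then
$$T(\tau',\sigma)=|\{b':c_{w,h}(a,b')=\tau',\ c_{w',h-1}(a,b')=\sigma\}|\tag{1}$$
is a transfer meeting the demand. It leads to the profile of $a$ in $c_{w',h-1}$, which lies in $\operatorname{Real}(S_{h-1})$ by induction.

Conversely, let $c$ be a colouring of $D$ with all profiles in $S_h$. We build a model with domain $D$ and root $w$.

*Atoms.* For each atom $\alpha\in\Phi$, declare $\alpha[a,b]$ true at $w$ iff $\alpha\in c(a,b)$. Tuples not covered in this way are left out of the relations. We check that the declarations are consistent.

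- A tuple with two distinct entries is covered only by some $\alpha[a,b]$ and by $\bar\alpha[b,a]$, and these agree.
- For a tuple $(a,\dots,a)$, converses and conditions 3 and 4 show that every declaration agrees with the common value that $c(a,a)$ gives to the relation symbol.
- A nullary atom has the same value in all colours, by converses and condition 3.

The same conditions show that $=$ is interpreted as identity.

*Successors.* Let $a,b\in D$ and $K_x\chi\in\Phi_h\setminus c(a,b)$. Take a transfer $T$ meeting the demand $(c(a,b),K_x\chi)$ of $v_a$. Its column sums form the profile of some $a'$ in a colouring $c'$ of a set $D'$, with all profiles in $S_{h-1}$.

Split the $\tau$-partners of $a$ into pieces of sizes $T(\tau,\sigma)$, placing $b$ in a piece with $\chi\notin\sigma$. Split the $\sigma$-partners of $a'$ likewise. Matching the pieces gives a bijection $D\to D'$. It sends $a$ to $a'$ by the condition on loops. Pull $c'$ back to $D$, take a state realizing it by induction, and attach a disjoint copy as an $R_a$-successor of $w$. Do this for all $a$, $b$ and $K_x\chi$.

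*Truth.* We show by induction on the length of $\chi\in\Phi_h$ that $\chi[a,b]$ holds at $w$ iff $\chi\in c(a,b)$. The claims for $\chi$ and $\bar\chi$ are equivalent, so we need only treat quantifiers on $y$ and operators $K_x$. Connectives and quantifiers follow from coherence. If $K_x\psi\in c(a,b)$, every transfer from $v_a$ makes $\psi[a,b]$ true at the successor it produces. If $K_x\psi\notin c(a,b)$, we attached a successor that falsifies $\psi[a,b]$. ∎

### A.3 Blueprints and Inflation

We first give finite descriptions of possibly infinite colourings.

**Definition 9.** A *blueprint* consists of disjoint finite sets $Z$ (the *core*), $F$ (the *fringe*) and $G$ (the *generators*). Each element $b$ has a *target* vector $u_b$. A colour $c(b,b')$ is given whenever $b=b'$ or one of $b,b'$ lies in $Z$, subject to the two conditions on colourings. The *residue* of $b\in F\cup G$ is
$$r_b(\tau)=u_b(\tau)-|\{b'\in Z\cup\{b\}:c(b,b')=\tau\}|.$$
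We require:

- **(B1)** If $z\in Z$ has a $\tau$-partner in $G$, then $u_z(\tau)=\infty$. Otherwise $u_z(\tau)$ is the number of its $\tau$-partners in $Z\cup F$.
- **(B2)** Residues are nonnegative and vanish on loops. If $r_b(\tau)>0$, then $r_g(\bar\tau)>0$ for some $g\in G$.
- **(B3)** For all $b,b'\in F\cup G$, possibly equal, some $\tau$ has $r_b(\tau)=r_{b'}(\bar\tau)=\infty$.

**Lemma 3.** *If all targets of a blueprint lie in $S$, then they all lie in $\operatorname{Real}(S)$.*

*Proof.* Replace each generator by infinitely many copies, which inherit its target and colours. By (B1), each core element now has its target as its profile. Let $O$ consist of the fringe and the copies. It remains to colour the pairs of distinct elements of $O$ so that each $b\in O$ gains exactly $r_b(\tau)$ partners of colour $\tau$.

List the following tasks in a sequence of length at most $\omega$, and perform them in order. Colouring a pair always includes giving the reverse pair the converse colour.

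- For distinct $b,b'\in O$: if the pair is still uncoloured, give it a colour supplied by (B3).
- For $b\in O$, a colour $\tau$ and a finite $j\leq r_b(\tau)$: while $b$ has gained fewer than $j$ partners of colour $\tau$, add one. For it, use a copy other than $b$, not touched so far, of a generator $g$ with $r_g(\bar\tau)>0$.

Each task colours finitely many pairs, so by (B2) a suitable copy is always available. No step exceeds a residue. In the limit every pair is coloured and every residue is attained. ∎

The *norm* $\|v\|$ is the largest finite entry of $v$, or $0$ if there is none. An *$m$-inflation* of $v$ is obtained by replacing some entries greater than $m$ by $\infty$. If $\|v\|\leq m$, the only $m$-inflation of $v$ is $v$ itself.

Let $m_0$ be the maximum of $2^{k+4}k^2$ and the counting thresholds in $\varphi$. Let $\eta=2^k+k^4+1$.

**Definition 10.** Let $\delta\geq1$ be an integer. A set $S$ of vectors is *$\delta$-tame* if, for all $v\in S$ and $m\geq m_0$, it contains an $m$-inflation of $v$ of norm at most $m^\delta$.

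The next lemma is the main step of the upper bound.

**Lemma 4 (Inflation).** *Let $S$ be $\delta$-tame and put $\delta'=(3\delta)^\eta$. For all $v\in\operatorname{Real}(S)$ and $t\geq m_0$, there is a blueprint with at most $t^{\delta'}$ elements whose targets lie in $S$, have norm at most $t^{\delta'}$, and include a $t$-inflation of $v$. In particular, $\operatorname{Real}(S)$ is $\delta'$-tame.*

*Proof.* Let $v=v_a$ in a colouring $c$ of $D$ with all profiles in $S$.

*Step 1: choosing a scale.* A *cover* of a colour is a subset of $D$ that meets every pair of that colour. For a number $s$, put $H_s(b)=\{\tau:v_b(\tau)>s\}$ and
$$\mathcal D_s=\{J:J\subseteq H_s(b)\text{ for some }b\in D\},$$
$$\mathcal N_s=\{\tau:\tau\text{ is not a loop and has no cover of size}\leq s\}.$$
Both families shrink as $s$ grows, and together they have at most $2^k+k<\eta$ members. Among the numbers $t^{(3\delta)^i}$ with $0\leq i\leq\eta$, there are therefore two consecutive ones, $m$ and $m''=m^{3\delta}$, with
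$$\mathcal D_m=\mathcal D_{m''},\qquad\mathcal N_m=\mathcal N_{m''}.$$

Put $m'=m^\delta$. For each $b\in D$, choose an $m$-inflation $u_b\in S$ of $v_b$ with norm at most $m'$. Let $J(b)=\{\tau:u_b(\tau)=\infty\}$. Then
$$H_{m''}(b)\subseteq J(b)\subseteq H_m(b).\tag{2}$$
In particular $J(b)$ contains no loop. Moreover,
$$\text{at most }km'\text{ elements }b'\text{, including }b\text{ itself, have }c(b,b')\notin J(b).\tag{3}$$

*Step 2: core and fringe.* Put into $Z$:

- (a) the element $a$;
- (b) for each $J\in\mathcal D_m$, an element $z_J$ with $J\subseteq H_{m''}(z_J)$;
- (c) for each non-loop $\tau\notin\mathcal N_m$, a cover of size at most $m$;
- (d) every $b$ such that at most $2km'$ elements $b'$ have $J(b')=J(b)$.

Then $|Z|\leq1+2^k+km+2^{k+1}km'\leq2^{k+2}km'$.

Call $b\notin Z$ *generic* if $c(z,b)\in J(z)$ for all $z\in Z$. Let $F$ consist of the remaining elements outside $Z$. By (3), $|Z\cup F|\leq km'|Z|$. Since $m'\geq m_0$, we have
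$$3km'|Z|\leq3\cdot2^{k+2}k^2(m')^2\leq(m')^3=m''.\tag{4}$$
So at most $m''$ elements of $D$ are not generic. Each $b\in Z\cup F$ gets the target $u_b$ and keeps its colours from $c$.

*Step 3: generators.* A *copy* of a generic $b$ has the target $u_b$, the loop of $b$, and the colours of $b$ towards $Z$. We add generators of two kinds.

First, let $\tau\in\mathcal N_m=\mathcal N_{m''}$. The set $Z\cup F$ is too small to cover $\tau$. So some generic $b$ has a generic $\tau$-partner. Add a copy $g$ of $b$. It has $r_g(\tau)>0$.

Second, let $z\in Z$ and $\tau\in J(z)$. By (2), $J(z)\in\mathcal D_m$, so $z^+:=z_{J(z)}$ is defined. It has more than $m''$ partners of colour $\tau$, hence a generic one, $b$. Add a copy $g$ of $b$ in which the colours towards $z$ and $z^+$ are interchanged. If $z=z^+$, nothing is changed. Then
$$c(z,g)=\tau\in J(z),\qquad c(z^+,g)=c(z,b)\in J(z)\subseteq H_{m''}(z^+)\subseteq J(z^+).$$
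The interchange does not alter the residue of $g$.

There are at most $k+k|Z|$ generators. By (4), the blueprint has at most $m''\leq t^{\delta'}$ elements. Its targets lie in $S$ and have norm at most $m'$. The target $u_a$ is a $t$-inflation of $v$, since $m\geq t$.

*Step 4: the blueprint conditions.* For (B1), let $z\in Z$. By Step 3, the colours $c(z,g)$ with $g\in G$ are exactly those in $J(z)$. For $\tau\notin J(z)$ we have $u_z(\tau)=v_z(\tau)$, and all $\tau$-partners of $z$ in $D$ lie in $Z\cup F$.

For (B2) and (B3), note that each member of $F\cup G$ has the target and residue of some $b\in D\setminus Z$, with the residue of $b$ computed from $c$. This residue is nonnegative because $u_b\geq v_b$. It vanishes on loops, whose entries are not inflated.

Let $\tau\notin\mathcal N_m$ be a non-loop. All $\tau$-partners of $b$ lie in the cover chosen in (c). Hence $v_b(\tau)\leq m$, this entry is not inflated, and $r_b(\tau)=0$. So $r_b(\tau)>0$ implies $\tau\in\mathcal N_m$. Then also $\bar\tau\in\mathcal N_m$, and a generator of the first kind gives (B2).

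For (B3), let $b,b'\in D\setminus Z$ and $s=2km'+1$. By (d) there are sets $B,B'$ of size $s$ on which $J$ is constantly $J(b)$ and $J(b')$, respectively. By (3), at most $skm'$ pairs $(p,p')\in B\times B'$ have $c(p,p')\notin J(b)$, and at most $skm'$ have $c(p',p)\notin J(b')$. Since $s^2>2skm'$, some pair has neither defect. Its colour $\tau$ satisfies $r_b(\tau)=r_{b'}(\bar\tau)=\infty$.

Tameness of $\operatorname{Real}(S)$ now follows from Lemma 3. ∎

**Lemma 5.** *Let $S$ be $\delta$-tame and put $\delta'=(3\delta)^\eta$. For all $v\in\operatorname{Step}(S)$ and $t\geq m_0$, there is a coherent $t$-inflation $u$ of $v$ whose demands are met by transfers to vectors in $S$, such that all finite entries of $u$, of the transfers and of those vectors are at most $t^{\delta'}$. In particular, $\operatorname{Step}(S)$ is $\delta'$-tame.*

*Proof.* For each demand of $v$, choose a transfer to a vector in $S$ that meets it. These matrices and $v$ have at most $k|\Phi|\cdot k^2+k\leq k^4<\eta$ entries in all. So for some $m=t^{(3\delta)^i}$ with $i<\eta$, no entry lies in the interval $(m,m^{3\delta}]$.

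In $v$ and in all the matrices, replace every entry above $m$ by $\infty$. Let $u$ be the resulting vector. No support changes, and $m$ is at least every counting threshold. Hence $u$ is coherent and has the same demands as $v$.

The new matrices have row sums $u$. Indeed, a row with sum at most $m$ is unchanged. Any other row had sum above $m^{3\delta}\geq km$, so it had an entry above $m$.

Now let $v'\in S$ be the column sums of one of the old matrices. Choose a $km$-inflation $u'\in S$ of $v'$ with norm at most $(km)^\delta\leq m^{3\delta}$. A column whose entries are all at most $m$ has sum at most $km$, and this sum is unchanged both in the new matrix and in $u'$. Any other column had sum above $m^{3\delta}$, and that sum is $\infty$ in both.

So the new matrix is a transfer from $u$ to $u'$ that meets the same demand. All finite entries are at most $km\leq t^{\delta'}$. ∎

### A.4 Upper Bounds

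A *certificate* for a vector $v$ of level $h$ consists of:

- a blueprint whose targets are coherent and include $v$;
- for each target and each of its demands, a transfer from the target that meets the demand, together with a certificate for the column sums of the transfer.

By Lemma 3 and induction, a vector with a certificate lies in $\operatorname{Real}(S_h)$. A certificate can be checked in time polynomial in its size and $k$. By Lemmas 1 and 2, it remains to bound the size of some certificate for a vector whose support has a colour containing $\varphi$, when $\varphi$ is satisfiable.

*Proof of the upper bound in Theorem 2.* Let $\delta_0=2$ and $\delta_{i+1}=(3\delta_i)^\eta$. The set $S_0$ is $\delta_0$-tame, since $m$-inflation preserves coherence for $m\geq m_0$. By Lemmas 4 and 5, $S_h$ is $\delta_{2h}$-tame and $\operatorname{Real}(S_h)$ is $\delta_{2h+1}$-tame. Put $\Delta=\delta_{2d+1}$.

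We claim that if $v\in\operatorname{Real}(S_h)$ and $t\geq\max(m_0,\|v\|)$, then $v$ has a certificate in which all blueprint sizes and all finite entries are at most $t^{\Delta^{2h+1}}$. Since $v$ is its own only $t$-inflation, Lemma 4 gives a blueprint for $v$ bounded by $t^\Delta$. If $h>0$, apply Lemma 5 to each target with threshold $t^\Delta$. This leaves the target unchanged and gives transfers and column sums bounded by $t^{\Delta^2}$. Induction on $h$ proves the claim.

Suppose that $\varphi$ is satisfiable. Inflation preserves supports, so the vector in Lemma 2 may be taken to have norm at most $m_0^\Delta$. It then has a certificate with blueprint sizes and finite entries at most
$$N=m_0^{\Delta^{2d+2}}.$$
This certificate contains at most $(Nk^2)^{d+1}$ blueprints, so its size is $N^{O(d+1)}$.

From $\log\delta_{i+1}\leq3\eta\log\delta_i$ we get $\log\Delta\leq(3\eta)^{2d+1}=2^{O(k(d+1))}$. Hence $\log\log N\leq\exp_2(O(n))$. The certificate can be guessed and checked in time $\exp_4(O(n))$. ∎

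*Proof of Theorem 3.* Hardness holds already for two-variable first-order logic without equality [8]. For membership, by Lemma 1 let $\varphi\in\mathsf{TML}^2$ be satisfiable over $\mathbf K$. In a model of $\varphi$, replace each agent by infinitely many clones with the same accessibility relation and the same atomic properties. This preserves all formulas of $\mathsf{TML}^2$.

In the new model, the profiles of every $c_{w,h}$ and the transfers (1) have entries $0$ or $1$ at loops, and $0$ or $\infty$ elsewhere. For a profile $v_a$ of $c_{w,h}$, take a blueprint with empty core and fringe. Its generators are $a$ and, for each non-loop colour $\tau$ that occurs, one element with a $\tau$-partner. Their targets are their profiles.

Conditions (B1) and (B2) are immediate. For (B3), use the colour from $b$ to a clone of $b'$ other than $b$, noting that clones have equal profiles. Continuing with the transfers (1) gives a certificate of size $k^{O(d+1)}=2^{O(n^2)}$. ∎

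### A.5 Lower Bounds

#### A.5.1 Specifications

We first isolate the way in which modalities will be used. Write $\mathsf{FO}^2$ for two-variable first-order logic with equality.

**Definition 11.** A *specification of depth $0$* is an $\mathsf{FO}^2$-sentence. A *specification of depth $h+1$* is a finite conjunction of $\mathsf{FO}^2$-sentences and *calls*
$$\forall x\big(\gamma(x)\to\Psi[\alpha_1,\dots,\alpha_j]\big).$$
Here $\gamma(x)$ and the $\alpha_i(x,y)$ are $\mathsf{FO}^2$-formulas, and $\Psi$ is a specification of depth at most $h$ with distinguished unary symbols $\mathsf X_1,\dots,\mathsf X_j$.

A first-order structure on $D$ satisfies the call if, for every $a$ satisfying $\gamma$, there is a model of $\Psi$ on $D$ that interprets each $\mathsf X_i$ as the set $\{b:\alpha_i(a,b)\}$ of the calling structure.

**Lemma 6.** *From a specification $\Psi$ of depth $h$ one can compute in polynomial time a $\mathsf{TML}^2_=$-sentence $\Psi^*$ of modal depth at most $h$ such that, for every $D$, the following are equivalent:*

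1. *$\Psi$ has a model on $D$.*
2. *$\Psi^*$ has an $\mathbf{S5}$-model with domain $D$.*
3. *$\Psi^*$ has a model with domain $D$.*

*Proof.* Keep the first-order conjuncts. For each occurrence of a call to some $\Psi_1$, take a fresh nullary symbol $\mathsf p$ and translate the call as
$$\forall x\Big(\gamma\to\neg K_x\neg(\mathsf p\wedge\Psi_1^*)\wedge\bigwedge_i\forall y\big((\alpha_i\to K_x(\mathsf p\to\mathsf X_i(y)))\wedge(\neg\alpha_i\to K_x(\mathsf p\to\neg\mathsf X_i(y)))\big)\Big).$$
If $\Psi^*$ holds at a world, then by induction the structure at that world satisfies $\Psi$. So 3 implies 1. Clearly 2 implies 3.

Assume 1, and build a tree whose root carries a model of $\Psi$. At each node, for each of its calls and each $a$ satisfying the guard $\gamma$, add a child carrying a witnessing structure. Label the edge by $a$. Make each $\mathsf p$ true exactly at the nodes created for its call. Let $R_a$ be the equivalence relation generated by the $a$-edges.

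An $R_a$-class consists of a top node and its descendants along $a$-edges. Each node has at most one $a$-child per call, and the occurrences of calls are nested as a tree. So a class contains at most one node for each occurrence. When the translated call is evaluated at a node for an $a$ satisfying $\gamma$, the only accessible $\mathsf p$-node is therefore the intended child. By induction, $\Psi^*$ holds at the root. ∎

Call a property of subsets of $D$ *$h$-definable* if there is a specification of depth $h$ such that the sets have the property iff they extend to a model on $D$. Such properties are closed under conjunction and under existential quantification over sets. For a binary relation, write $\mathsf R(a)=\{b:\mathsf R(a,b)\}$ and $\mathsf R^{-1}(b)=\{a:\mathsf R(a,b)\}$. We use the following properties.

- The properties $|A|\leq1$ and $|A|\leq2$ are $0$-definable. So at depth $1$ we can require a binary relation to be a partial or total function, and to be injective.
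- Hence $|A|\leq|B|$, $|A|=|B|$ and $|A|=|B|+|C|$ are $1$-definable.
- The property $|A|\leq|B||C|$ is $2$-definable. Require a function $A\to C$ all of whose fibres have size at most $|B|$.
- The property $|A|\geq|B||C|$ is $2$-definable. Require a partial function from $A$ to $C$ whose fibre over each element of $C$ has size at least $|B|$.
- The property $|A|\geq(2|B|+1)|C|$ is $2$-definable. Apply the previous items to three disjoint subsets of $A$.

*Proof of Theorem 4.* It is undecidable whether a finite system of equations of the forms $s=1$, $s=s'+s''$ and $s=s's''$ has a solution in $\mathbb N$ [15]. Represent each unknown by the size of a unary predicate. The list above gives a specification of depth $2$ that has a finite model iff the system is solvable. Now apply Lemma 6.

For each fixed finite domain size, satisfiability is decidable by the upper bound of Theorem 2. So satisfiability over finite domains is recursively enumerable. Being undecidable, it has a complement that is not. ∎

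#### A.5.2 Forcing a Large Set to Be Finite

**Lemma 7.** *For $n\geq1$ one can compute, in time polynomial in $n$, a specification $\mathrm{Fin}_n$ of depth $3$ with a unary symbol $\mathsf X$ such that:*

1. *$\mathsf X$ is finite in every model.*
2. *On a countably infinite domain, every set $\mathsf X$ of size at most $\exp_4(n-1)$ extends to a model.*

*Proof.* Use $n$ unary symbols to give each element $a$ a *label* $\lambda(a)\in\{0,\dots,2^n-1\}$. Equality, order and successor of labels have $\mathsf{FO}^2$-definitions of polynomial size. We impose six conditions.

**(F1)** A set $\mathsf P$ contains exactly one element with each label. To express this, say that label $0$ occurs in $\mathsf P$, that the labels occurring in $\mathsf P$ are closed under successor up to $2^n-1$, and that elements of $\mathsf P$ with equal labels are equal.

A *name* is a subset of $\mathsf P$, read as the binary notation of a number below $L=2^{2^n}$. Binary symbols $\mathsf N_0,\mathsf N_1,\mathsf N_2$ give each element three names $\nu_i(a)=\mathsf N_i(a)\cap\mathsf P$.

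For any $\mathsf{FO}^2$-formula $\alpha$, we can impose at depth $1$ the condition
$$\alpha(a,b)\ \text{ implies }\ \nu_i(a)\neq\nu_j(b).\tag{5}$$
To do so, use $n$ fresh binary symbols to attach a label $\mu(a,b)$ to each pair, and one more to attach a bit $\mathsf W(a,b)$. Make two calls:

- For each $a$: whenever $\alpha(a,b)$, $p\in\mathsf P$ and $\lambda(p)=\mu(a,b)$, we have $\mathsf N_i(a,p)\leftrightarrow\mathsf W(a,b)$.
- For each $b$: whenever $\alpha(a,b)$, $p\in\mathsf P$ and $\lambda(p)=\mu(a,b)$, we have $\mathsf N_j(b,p)\leftrightarrow\neg\mathsf W(a,b)$.

Once $a$ is fixed, the first condition is a universal sentence in the two variables $b,p$ about sets that a call can pass as arguments. The second is symmetric. The fresh symbols can be chosen to satisfy both calls exactly when the two names differ at some position for every $\alpha$-pair. This is (5).

**(F2)** A set $\mathsf T$ has at least two elements with label $0$. Two injective functions with disjoint ranges map the elements of $\mathsf T$ with label below $2^n-1$ into $\mathsf T$, raising labels by one. The set $\mathsf Z$ consists of the elements of $\mathsf T$ with label $2^n-1$.

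It follows that $|\mathsf Z|\geq L$.

**(F3)** Distinct elements of $\mathsf Z$ have distinct $\nu_1$-names and distinct $\nu_2$-names. These are two instances of (5).

With (F2), this makes $\nu_1$ and $\nu_2$ bijections from $\mathsf Z$ onto the set of names.

**(F4)** There are a set $\mathsf Y$ and functions $g_1,g_2:\mathsf Y\to\mathsf Z$. For $i=1,2$, $a\in\mathsf Y$ and $z\in\mathsf Z$, if $g_i(a)\neq z$ then $\nu_0(a)\neq\nu_i(z)$. These are again instances of (5).

Exactly one $z\in\mathsf Z$ has $\nu_i(z)=\nu_0(a)$, and that $z$ must be $g_i(a)$. Writing $Y_s=\{a\in\mathsf Y:\nu_0(a)=s\}$, we obtain
$$g_i^{-1}(z)=Y_{\nu_i(z)}.$$

**(F5)** A unary symbol divides $\mathsf Z$ into two parts. Each $z$ in the first part has $|g_1^{-1}(z)|\leq2$. Each $z$ in the second part has
$$\nu_2(z)<\nu_1(z)\qquad\text{and}\qquad|g_1^{-1}(z)|\leq|g_2^{-1}(z)|^2.$$
The comparison of two names of the same element is $0$-definable. It says that some position belongs to $\nu_1(z)$ but not to $\nu_2(z)$, and that all higher positions agree. The other inequality is $2$-definable. So (F5) has depth $3$.

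**(F6)** $\mathsf X\subseteq\mathsf Y$.

In any model, each $Y_s$ has size at most $2$, or at most $|Y_{s'}|^2$ for some $s'<s$. By induction every $Y_s$ is finite. Hence so are $\mathsf Y$ and $\mathsf X$.

For item 2, take $\mathsf P$, $\mathsf T$ and $\mathsf Y$ disjoint, with $\mathsf T$ consisting of two full binary trees. Let $\mathsf Z=\{z_0,\dots,z_{L-1}\}$, with first part $\{z_0\}$. Put $\nu_1(z_s)=s$ and $\nu_2(z_s)=s-1\bmod L$, and let $|Y_s|=2^{2^s}$. Then (F1)–(F5) can be satisfied, and
$$|\mathsf Y|\geq2^{2^{L-1}}\geq\exp_4(n-1).$$
So $\mathsf Y$ can be chosen to contain $\mathsf X$. ∎

#### A.5.3 Forcing a Grid on a Finite Set

A *tiling system* consists of finitely many tiles, horizontal and vertical compatibility relations, and four sets of tiles permitted along the four sides of a rectangle.

**Lemma 8.** *From a tiling system $\mathcal T$ one can compute in polynomial time a specification $\mathrm{Tile}_{\mathcal T}$ of depth $3$ with a unary symbol $\mathsf X$ such that:*

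1. *If $\mathsf X$ is finite in some model, then $\mathcal T$ tiles a rectangle.*
2. *If $\mathcal T$ tiles a rectangle with $s$ cells, then on a countably infinite domain every set $\mathsf X$ of size $s$ extends to a model.*

*Proof.* We state the conditions and analyse them under the assumption that $\mathsf X$ is finite. Require $\mathsf X$ to be non-empty. Require $\prec$ to be a tournament on $\mathsf X$: it is irreflexive and holds in exactly one direction between distinct elements. Let $i(b)=|\{b':b'\prec b\}|$.

Call $A\subseteq\mathsf X$ *closed* if $b'\prec b\in A$ implies $b'\in A$. Counting the pairs $b'\prec b$ with $b\in A$ gives
$$\sum_{b\in A}(2i(b)+1)=|A|^2+2\,|\{(b',b):b'\prec b,\ b\in A,\ b'\notin A\}|.$$
For a relation $\mathsf R$ on $\mathsf X$, sum this identity over the sets $A=\mathsf R(a)$. We get
$$\sum_{b\in\mathsf X}(2i(b)+1)\,|\mathsf R^{-1}(b)|\ \geq\ \sum_{a\in\mathsf X}|\mathsf R(a)|^2,\tag{6}$$
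with equality iff every $\mathsf R(a)$ is closed.

The reverse of (6) can be imposed at depth $3$. Require a fresh set $\mathsf U$ and functions $f,f':\mathsf U\to\mathsf X$ such that, for all $a,b\in\mathsf X$,
$$|f^{-1}(b)|\geq(2i(b)+1)\,|\mathsf R^{-1}(b)|,\qquad|f'^{-1}(a)|\leq|\mathsf R(a)|^2.$$
These are calls to $2$-definable properties. They force every $\mathsf R(a)$ to be closed. Conversely, if every $\mathsf R(a)$ is closed, they can be satisfied on an infinite domain.

*The order.* Impose closure on the sets $\{b:b\prec a\}$. Then $\prec$ is transitive, hence a linear order. Identify $\mathsf X$ with $\{0,\dots,|\mathsf X|-1\}$.

*Shifts.* For a set $O\subseteq\mathsf X$, introduce a relation $\mathsf R_O$ on $\mathsf X$. For each $a\in\mathsf X$, require that $\mathsf R_O(a)$ is closed and contains $a$. Require also that
$$|\{b\in\mathsf R_O(a):a\prec b\}|\leq|O|,$$
with equality unless $\mathsf R_O(a)=\mathsf X$. Then $\mathsf R_O(a,b)$ holds iff $b\leq a+|O|$.

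Do this for a set $O$ of some size $\ell\geq1$, for a singleton $O_1\subseteq O$, and for $O\setminus O_1$. Put
$$H(a,b):=a\prec b\wedge\mathsf R_{O_1}(a,b),\qquad V(a,b):=\mathsf R_O(a,b)\wedge\neg\mathsf R_{O\setminus O_1}(a,b).$$
These formulas express $b=a+1$ and $b=a+\ell$.

*The rectangle.* Take a unary symbol $\mathsf{Left}$. Among the elements of $\mathsf X$ without a $V$-predecessor, require it to hold exactly of the least one. Require $V$-related elements to agree on it. Then it holds exactly of the multiples of $\ell$.

Put $\mathsf{Right}(x):=\forall y(H(x,y)\to\mathsf{Left}(y))$, and require $V$-related elements to agree on this too. The last element satisfies $\mathsf{Right}$. If $|\mathsf X|>\ell$, so does $|\mathsf X|-1-\ell$, and hence $|\mathsf X|-\ell$ is a multiple of $\ell$. Otherwise $|\mathsf X|=\ell$. In both cases $\ell$ divides $|\mathsf X|$.

So $\mathsf X$ is a rectangle of width $\ell$. Vertical neighbours are given by $V$, and horizontal neighbours by $H(x,y)\wedge\neg\mathsf{Left}(y)$. All four sides are definable in $\mathsf{FO}^2$. With one unary symbol per tile, add an $\mathsf{FO}^2$-sentence saying that the rectangle is correctly tiled. This proves item 1.

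For item 2, number the cells of a tiled rectangle row by row and give all symbols their intended meanings. ∎

*Proof of the lower bound in Theorem 2.* We use the standard encoding of computations by tilings, with one configuration per row [6]. For a fixed nondeterministic one-tape machine, it maps an input $u$ in polynomial time to a tiling system $\mathcal T_u$. This system tiles some finite rectangle iff $u$ is accepted. If $u$ is accepted within $t\geq|u|$ steps, it tiles a rectangle with $O(t^2)$ cells.

Take a machine running in time $t=\exp_4(p(|u|))$ for a polynomial $p$. Choose $n$ polynomial in $|u|$ so that $\exp_4(n-1)$ exceeds the bound on the number of cells. Form $\mathrm{Fin}_n\wedge\mathrm{Tile}_{\mathcal T_u}$, where the two parts share only $\mathsf X$.

By Lemmas 7 and 8, this specification has a model iff $u$ is accepted. Lemma 6 turns it into a $\mathsf{TML}^2_=$-sentence of modal depth three. The reduction works for each $\mathbf X$, because $\mathbf{S5}\subseteq\mathbf X\subseteq\mathbf K$. ∎

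### A.6 Actions and Plans

We eliminate actions by translation, following the method of [17]. Fix an action model $A$. Let $Q_{ee'}[x]$ be $Q(e,e')$, let $Q_{ee'}[y]$ be the same formula with the variables interchanged, and let $Q_{ee'}[\mathsf c]$ be $\exists x(x=\mathsf c\wedge Q(e,e'))$.

Define maps $\rho_e$ on $\mathcal L^2$ that fix equalities, commute with connectives and quantifiers, and satisfy
$$\rho_e\,r(\vec t)=\Big(r(\vec t)\vee\bigvee_{\vec{\mathsf c}}\big(\vec t=\vec{\mathsf c}\wedge\mathsf{post}(e)(r(\vec{\mathsf c}))\big)\Big)\wedge\bigwedge_{\vec{\mathsf c}}\big(\vec t=\vec{\mathsf c}\to\mathsf{post}(e)(r(\vec{\mathsf c}))\big),$$
$$\rho_eK_t\psi=\bigwedge_{e'\in E}\big(Q_{ee'}[t]\to K_t(\mathsf{pre}(e')\to\rho_{e'}\psi)\big).$$
Here $\vec{\mathsf c}$ ranges over the tuples for which the postcondition is defined. No new free variables appear, so the results lie in $\mathcal L^2$.

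By Definition 4 and induction on $\psi$, whenever $M,w\models\mathsf{pre}(e)$ we have
$$M\otimes A,(w,e)\models\psi[a,b]\quad\text{iff}\quad M,w\models(\rho_e\psi)[a,b].\tag{7}$$

*Proof of Corollary 1.* Repeatedly replace an innermost $[A,e]\psi$ by $\mathsf{pre}(e)\to\rho_e\psi$. By (7), this gives an equivalent sentence of $\mathcal L^2$. Apply Theorem 2. ∎

*Proof of Theorem 1.* For an action $\alpha=(A,e)$, put $\mathrm{wp}_\alpha(\psi)=\mathsf{pre}(e)\wedge\rho_e\psi$. By (7), the sequence $\alpha_1\cdots\alpha_j$ is a solution iff
$$\varphi_0\to\mathrm{wp}_{\alpha_1}(\cdots\mathrm{wp}_{\alpha_j}(\varphi_G)\cdots)$$
is valid over $\mathbf X$. Theorem 2 gives item 1.

For item 2, consider only formulas in the finite signature of the task whose counting thresholds are at most the largest one in the task (or $1$, if there is none). Equivalence will mean equivalence over $\mathbf K$. Let $q$ bound the quantifier ranks of $\varphi_G$, of all preconditions and postconditions, and of all $Q_{ee'}[t]$.

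Let $\mathcal F_0$ consist of the non-modal formulas of quantifier rank at most $q$. Build $\mathcal F_{h+1}$ from the members of $\mathcal F_0$ and the formulas $K_t\psi\in\mathcal L^2$ with $\psi\in\mathcal F_h$, using connectives and at most $q$ nested quantifiers. By induction, each $\mathcal F_h$ is finite up to equivalence. Also $\varphi_G\in\mathcal F_d$, where $d$ is its modal depth.

We claim that for $\psi\in\mathcal F_h$, the formula $\rho_e\psi$ is equivalent to a member of $\mathcal F_h$ with no new free variables. For $h=0$, split into cases on the truth values of the postconditions, which are sentences in $\mathcal F_0$. In each case $\rho_e$ replaces atoms by quantifier-free formulas, so the rank does not grow. For the inductive step, use the clause for $K_t$ and the fact that all preconditions and all $Q_{ee'}[t]$ lie in $\mathcal F_0$.

By (7), the maps $\mathrm{wp}_\alpha$ respect equivalence. By the claim, they reach only finitely many equivalence classes from $\varphi_G$. Equivalence is decidable by Theorem 2, so a breadth-first search computes these classes and the transitions between them.

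Take the class of $\varphi_G$ as the initial state. Make the class of $\psi$ accepting if $\varphi_0\to\psi$ is valid over $\mathbf X$, which is again decidable. This finite automaton accepts exactly the reversed solutions. Reversing it and testing it for emptiness proves item 2. ∎
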